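\documentclass[a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\subHb}{\underline{\mathcal{L}}_b}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\partial}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title{A short proof of the Maximum Principle\\ on unbounded domains for
sub-elliptic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Biagi and Lanconelli gave three criteria for the Maximum Principle
to hold on an unbounded open set, for a class of sub-elliptic operators with a
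global fundamental solution $\Gamma$. We prove their theorem directly from the
definition of subharmonic function, by comparison with finite sums of point
potentials. No Riesz measure, representation formula, mean value formula or
Harnack inequality is needed. The hypoellipticity, Liouville and volume
doubling hypotheses of the original statement are not used.
\end{abstract}

\section{Introduction and main results}\label{sec:intro}

The sliding and moving planes methods often require a Maximum Principle on an
unbounded open set, for subsolutions which are only known to be bounded above;
see, e.g., \cite{BCN}. Whether such a principle holds depends on how much of
the complement remains near infinity. Biagi and Lanconelli
\cite[Theorem~1.9]{BL} made this precise for a wide class of sub-elliptic
operators. The purpose of this note is to give a short, self-contained proof of
their theorem.

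\medskip
We consider operators on $\RN$ of the form
\[
 \LL=\frac{1}{V(x)}\,\mathrm{div}\big(V(x)\,A(x)\nabla\big),
\]
where $V$ is smooth and positive, and the matrix $A$ is smooth, symmetric and
positive semi-definite. The smooth solutions of $\LL h=0$ are called
\emph{$\LL$-harmonic}. An upper semi-continuous (u.s.c.)\ function
$u:\Omega\to[-\infty,\infty)$ on an open set $\Omega$ is
\emph{$\LL$-subharmonic} if it is finite on a dense set and
\begin{equation}\label{eq:def}
 u\le h\ \text{ on }\de U\quad\Longrightarrow\quad u\le h\ \text{ in }U
\end{equation}
whenever $U$ is bounded and open, $\overline U\subseteq\Omega$, and
$h\in C(\overline U)$ is $\LL$-harmonic in $U$. This property is clearly
preserved by restriction to open subsets, multiplication by positive constants
and addition of $\LL$-harmonic functions. We call $w$
\emph{$\LL$-superharmonic} if $-w$ is $\LL$-subharmonic, and we write
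$\subHb(\Omega)$ for the set of $\LL$-subharmonic functions on $\Omega$ which
are bounded above.

We make two assumptions, both taken from \cite{BL}.
\begin{itemize}
\item[(FS)] There is a function $\Gamma(x,y)=\Gamma_x(y)$, smooth, positive and
symmetric off the diagonal, with the following properties. For each $x$, the
function $\Gamma_x$ is locally integrable, tends to $\infty$ at $x$ and to $0$
at infinity, and
\begin{equation}\label{eq:FS}
 \int_{\RN}\Gamma(x,y)\,\LL\varphi(y)\,V(y)\dd y=-\varphi(x)
 \qquad\text{for all }\varphi\in C_0^\infty(\RN).
\end{equation}
\end{itemize}
Put $\Gamma(x,x):=\infty$, $\gamma:=1/\Gamma$ and $\gamma_0(x):=\gamma(0,x)$.
The sets $\Omega(x,r):=\{y:\gamma(x,y)<r\}$ are the \emph{$\Gamma$-balls}.
\begin{itemize}
\item[(G)] There is $\theta\in(0,1)$ such that $\Omega(x,\theta r)$ and
$\Omega(y,\theta r)$ are disjoint whenever $x\notin\Omega(y,r)$.
\end{itemize}

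The three conditions in the theorem involve the following notions.

\begin{definition}
An open set $\Omega\subseteq\RN$ is a \emph{maximum principle set} (MP set) for
$\LL$ if every $u\in\subHb(\Omega)$ satisfying
\begin{equation}\label{eq:bc}
 \limsup_{x\to\xi}u(x)\le0\qquad\text{for all }\xi\in\de\Omega
\end{equation}
is non-positive in $\Omega$.
\end{definition}

\begin{definition}
A set $F\subseteq\RN$ is \emph{$\LL$-thin at infinity} if some
$u\in\subHb(\RN)$ satisfies\footnote{For bounded $F$ the left-hand side is
$-\infty$. The value $\infty$ printed in the arXiv version of \cite{BL} must be
read with this sign: otherwise the exterior of a ball in $\mathbb R^3$ would be
an MP set for the Laplacian.}
\[
 \limsup_{x\to\infty,\ x\in F}u(x)<\limsup_{x\to\infty}u(x).
\]
Otherwise $F$ is \emph{$\LL$-large at infinity}. We shall simply say
\emph{thin} and \emph{large}.
\end{definition}

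\begin{definition}
Let $p>1$. A set is \emph{$p_\LL$-bounded} if it can be covered by countably
many $\Gamma$-balls $\Omega(x_n,r_n)$ with
$\sum_n(r_n/\gamma_0(x_n))^p<\infty$. Otherwise it is
\emph{$p_\LL$-unbounded}.
\end{definition}

\begin{definition}
A set is a \emph{$\Gamma$-cone} if it contains a sequence of $\Gamma$-balls
$\Omega(z_j,R_j)$ with $\|z_j\|\to\infty$ and
$\liminf_j R_j/\gamma_0(z_j)>0$.
\end{definition}

We shall prove the next three statements, under assumptions (FS) and (G).

\begin{theorem}\label{thm:MP}
An open set is an MP set for $\LL$ if and only if its complement is large.
\end{theorem}

\begin{theorem}\label{thm:p}
A thin set is $p_\LL$-bounded for every $p>1$.
\end{theorem}

\begin{theorem}\label{thm:cone}
Every $\Gamma$-cone is large.
\end{theorem}

Together they give the main result.

\begin{theorem}\label{thm:main}
Assume \emph{(FS)} and \emph{(G)}. Each of the following conditions implies
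that the open set $\Omega\subseteq\RN$ is an MP set for $\LL$, and the first
one is also necessary:
\begin{itemize}
\item[\emph{(i)}] $\RN\setminus\Omega$ is $\LL$-large at infinity;
\item[\emph{(ii)}] $\RN\setminus\Omega$ is $p_\LL$-unbounded for some $p>1$;
\item[\emph{(iii)}] $\RN\setminus\Omega$ contains a $\Gamma$-cone.
\end{itemize}
\end{theorem}

\begin{proof}
The assertion about (i) is Theorem \ref{thm:MP}. Condition (ii) implies (i) by
Theorem \ref{thm:p}. Condition (iii) implies (i) by Theorem \ref{thm:cone},
since a set containing a $\Gamma$-cone is itself a $\Gamma$-cone.
\end{proof}

This is \cite[Theorem 1.9]{BL} with fewer hypotheses. There it is also assumed
that $\mathrm{trace}\,A>0$, that $\LL$ and $\LL-\e$ are hypoelliptic for some
$\e>0$, that a Liouville theorem (L) holds, and that the volume of the
$\Gamma$-balls satisfies a doubling and reverse doubling condition (D). (In
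\cite{BL}, Theorem \ref{thm:MP} is also stated separately, before (FS) is
introduced. We prove it under (FS), which is one of the hypotheses of their
Theorem 1.9.)

\medskip
The closest earlier works are \cite{BL} and its predecessor \cite{BoL}, by
Bonfiglioli and Lanconelli, on sub-Laplacians. Both extend a form of Deny's
theorem for the Laplacian (see \cite{HK}); related covering theorems for
exceptional sets are in \cite{Az,EJ}. The proof in \cite{BL} rests on the
Harnack inequality and Brelot's axiomatic theory. For (ii), a subharmonic
function is represented globally through its Riesz measure, whose growth is
controlled by mean value formulas. The potential is then split into three parts
on each annulus, and one part is treated by a Cartan-type lemma. Condition
(iii) is reduced to (ii) by a volume argument.

We never represent the given function. Instead we place point masses on one of
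its level sets, as many as a growth condition allows. Comparison with their
potential shows that the total mass is small, and the places where no more mass
can be added provide the required cover. The same comparison, with a single
mass, proves (iii).

The individual devices are known. Measures with a growth condition go back to
Frostman \cite{Fr}. The idea of taking an extremal such measure and covering by
nearly saturated balls is one we recall from the proof of Frostman's lemma in
\cite[Chapter 1]{To}. The selection of disjoint sets is Vitali's; compare
\cite[2.8.4]{Fe}. Hansen \cite{Ha} has already derived the Liouville property
and a Wiener test from a metric condition on the Green function, in balayage
spaces with a representation of potentials. Our argument for cones ends with a
form of the zero--one law of Hansen and Netuka \cite[Proposition 2.3]{HN}. None
of these results is invoked in the proofs.

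\medskip
The note is organized as follows.
\begin{itemize}
\item Sections \ref{sec:thin}, \ref{sec:p} and \ref{sec:cone} prove Theorems
\ref{thm:MP}, \ref{thm:p} and \ref{thm:cone}, respectively. The last two
sections each end with a complement, not needed for Theorem \ref{thm:main},
which recovers Theorem 1.6, respectively Theorem 1.8, of \cite{BL}.
\item Section \ref{sec:hom} applies the same comparison to homogeneous
H\"ormander operators. It too is not needed for Theorem \ref{thm:main}.
\item The Appendix proves a standard gluing lemma.
\end{itemize}

\section{Thin sets and the Maximum Principle}\label{sec:thin}

This section does not use (G). By \eqref{eq:FS} and integration by parts,
$\Gamma_x$ is $\LL$-harmonic in $\RN\setminus\{x\}$. Moreover $\gamma(x,\cdot)$
is continuous, vanishes only at $x$, and tends to $\infty$ at infinity. Hence
$\Gamma$-balls are bounded and open, every bounded set lies in a $\Gamma$-ball
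with any prescribed centre, and $\gamma(x,\cdot)$ is bounded away from $0$ on
each closed set not containing $x$.

Applying \eqref{eq:def} to constants $h$ on large Euclidean balls, we get
\begin{equation}\label{eq:sup}
 \limsup_{x\to\infty}u(x)=\sup_{\RN}u\qquad\text{for all }u\in\subHb(\RN).
\end{equation}
Let $\WW$ be the set of $\LL$-superharmonic functions $w$ on $\RN$ with
$\inf w=0$.

\begin{lemma}\label{lem:w}
If $F$ is thin, there is $w\in\WW$ such that $F\cap\{w\le1\}$ is bounded.
\end{lemma}

\begin{proof}
Take $u$ as in the definition of thinness, let $s:=\sup u$, and choose a real
$b$ with $\limsup_{x\to\infty,\,x\in F}u<b<s$. Then $w:=(s-u)/(s-b)$ works.
\end{proof}

The following standard fact is proved in the Appendix.

\begin{lemma}\label{lem:glue}
Let $u\in\subHb(\Omega)$ satisfy \eqref{eq:bc}. The function $\tilde u$, equal
to $\max\{u,0\}$ in $\Omega$ and to $0$ elsewhere, belongs to $\subHb(\RN)$.
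\end{lemma}

\begin{proof}[Proof (of Theorem \ref{thm:MP})]
Let $\Omega$ be open and $F:=\RN\setminus\Omega$. If $\Omega$ is not an MP set,
Lemma \ref{lem:glue} gives $\tilde u\in\subHb(\RN)$ which vanishes on $F$ and
has positive supremum. By \eqref{eq:sup}, $F$ is thin.

Conversely, let $F$ be thin. If $F$ is empty, $u\equiv1$ shows that $\Omega$ is
not an MP set. Otherwise take $w$ from Lemma \ref{lem:w}, a point $z\in F$, and
$R$ such that $F\cap\{w\le1\}\subseteq\Omega(z,R)$. The function
\[
 u:=1-w-R\,\Gamma_z
\]
is u.s.c.\ on $\RN$ and non-positive on $F$, so it satisfies \eqref{eq:bc}. Its
restriction to $\Omega$ belongs to $\subHb(\Omega)$. By \eqref{eq:sup} applied
to $-w$, we have $\limsup_{x\to\infty}u=1$. Thus $u$ is positive at some point,
which must lie in $\Omega$, and $\Omega$ is not an MP set.
\end{proof}

\section{Thinness at infinity and $p_\LL$-boundedness}\label{sec:p}

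Set $c:=1/\theta>1$. Assumption (G), applied with $r=\gamma(x,y)$, gives
\begin{equation}\label{eq:tri}
 \gamma(x,y)\le c\,\max\{\gamma(x,z),\gamma(z,y)\}
 \qquad\text{for all }x,y,z\in\RN.
\end{equation}
Using this for the triangle $0,x,y$, once for $\gamma_0(x)$ and once for
$\gamma_0(y)$, we obtain
\begin{equation}\label{eq:near}
 \gamma(x,y)<\gamma_0(x)/c\quad\Longrightarrow\quad
 \gamma_0(x)/c\le\gamma_0(y)\le c\,\gamma_0(x).
\end{equation}

Superharmonicity enters only through the next lemma, which does not use (G).

\begin{lemma}\label{lem:comp}
Let $w\in\WW$ and let $v=\sum_{i=1}^k m_i\,\Gamma_{x_i}$ with $m_i>0$. If
$w\ge1$ on $\{v\ge1\}$, then $w\ge\min\{1,v\}$ on $\RN$.
\end{lemma}

\begin{proof}
For $0<\e<1$, the set $U:=\{\e<v<1\}$ is bounded and open, and $v$ is
$\LL$-harmonic near $\overline U$. On $\de U$ we have $v=\e$ or $v=1$, and in
both cases $w\ge v-\e$. By \eqref{eq:def}, $w\ge v-\e$ in $U$. Now let
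$\e\to0$.
\end{proof}

\begin{proposition}\label{prop:key}
If $w\in\WW$ and $p>1$, then $\{w>1\}$ is $p_\LL$-bounded.
\end{proposition}

\begin{proof}
Let $q:=p/(p-1)$. Since $\inf w=0$, we can fix $a\in\RN$ with
$4q\,c^{p+1}w(a)<1$. Put
\[
 E:=\{x: w(x)>1,\ \gamma_0(x)>\gamma_0(a)\},\qquad Z:=\RN\setminus E.
\]
The set $Z$ is closed and contains $0$ and $a$. It suffices to cover $E$,
because the rest of $\{w>1\}$ is bounded and so lies in one $\Gamma$-ball with
non-zero centre. For $z\in Z$ and $t>0$ let
\[
 S(z,t):=\{x\in E:\gamma(z,x)\le t\,\gamma_0(x)\}.
\]
For a function $m:E\to[0,\infty)$ and $S\subseteq E$, write
$m(S):=\sum_{x\in S}m(x)$, the supremum of the finite partial sums. Call $m$
\emph{admissible} if
\begin{equation}\label{eq:adm}
 m\big(S(z,t)\big)\le t^p\qquad\text{for all }z\in Z,\ t>0.
\end{equation}
As $S(0,1)=E$, this forces $m(E)\le1$. The zero function is admissible. So is
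the pointwise supremum of a chain of admissible functions, since
\eqref{eq:adm} is a condition on finite sums. By Zorn's lemma there is a
\emph{maximal} admissible $m$, which we fix.

\medskip
\textsc{Step I: the total mass is small.} Let $X$ be a non-empty finite subset
of $\{m>0\}$, and let
\[
 v:=\frac1{2q}\sum_{x\in X}m(x)\,\gamma_0(x)\,\Gamma_x.
\]
For $z\in Z$ we have
$\gamma_0(x)\Gamma_x(z)=\int_{\gamma(z,x)/\gamma_0(x)}^\infty t^{-2}\dd t$,
whence
\[
 2q\,v(z)=\int_0^\infty m\big(X\cap S(z,t)\big)\frac{\dd t}{t^2}
 \le\int_0^\infty\min\{t^p,1\}\frac{\dd t}{t^2}=q.
\]
Thus $v\le1/2$ on $Z$. It follows that $\{v\ge1\}\subseteq E$, and Lemma
\ref{lem:comp} gives $v(a)\le w(a)$. On the other hand, \eqref{eq:tri} gives
$\gamma(x,a)\le c\,\gamma_0(x)$ for $x\in E$, so that $v(a)\ge m(X)/(2qc)$.
Since $X$ is arbitrary,
\begin{equation}\label{eq:mass}
 m(E)\le2qc\,w(a)<\tfrac12\,c^{-p}.
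\end{equation}

\textsc{Step II: heavy sets cover $E$.} Call $S(z,t)$, with its labels $z$ and
$t$, \emph{heavy} if $t^p\le2\,m(S(z,t))$. By \eqref{eq:mass}, heavy sets have
$t<1/c$. Let $x\in E$. Since $Z$ is closed,
\[
 \tau:=\inf_{z\in Z}\gamma(z,x)/\gamma_0(x)>0.
\]
By maximality, increasing $m(x)$ by $\tau^p/2$ destroys admissibility. So some
$S(z,t)$ containing $x$ satisfies $m(S(z,t))+\tau^p/2>t^p$. But $x\in S(z,t)$
implies $\tau\le t$, and therefore this $S(z,t)$ is heavy.

\medskip
\textsc{Step III: Vitali's selection.} For $k=0,1,2,\dots$ in turn, choose a
maximal family of heavy sets with $2^{-k-1}<t\le2^{-k}$ which are disjoint from
one another and from all sets chosen before. The chosen sets have positive
mass, so they form a countable family $\{S(z_n,t_n)\}$, and
\begin{equation}\label{eq:sum}
 \sum_n t_n^p\le2\,m(E)<1.
\end{equation}
By \eqref{eq:near}, $\gamma_0(z_n)>0$ for every $n$.

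Let $x\in E$, and let $S(z,t)$ be a heavy set containing $x$. By construction,
$S(z,t)$ has a point $y$ in common with some $S(z_n,t_n)$ such that $t<2t_n$.
By \eqref{eq:near}, $\gamma_0$ changes by a factor of at most $c$ at each step
of the chain $z_n,y,z,x$. Hence $\gamma(z_n,y)$, $\gamma(y,z)$ and
$\gamma(z,x)$ are all less than $2c^3\,t_n\gamma_0(z_n)$. Applying
\eqref{eq:tri} twice, we find
\[
 \gamma(z_n,x)<r_n:=2c^5\,t_n\,\gamma_0(z_n).
\]
So the balls $\Omega(z_n,r_n)$ cover $E$, and
$\sum_n(r_n/\gamma_0(z_n))^p<(2c^5)^p$ by \eqref{eq:sum}.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm:p})]
By Lemma \ref{lem:w}, a thin set is contained in the union of a bounded set and
a set $\{w>1\}$ with $w\in\WW$. Apply Proposition \ref{prop:key}.
\end{proof}

\begin{remark}
The Deny-type result \cite[Theorem 1.6]{BL} also follows: \emph{for
$u\in\subHb(\RN)$ and $p>1$ there is a $p_\LL$-bounded set $F$ such that
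$u(x)\to\sup u$ as $x\to\infty$ outside $F$.} Indeed, for $k\ge1$, Proposition
\ref{prop:key} applied to $k(\sup u-u)$ gives a cover of
$E_k:=\{u<\sup u-1/k\}$. Discard finitely many of its balls, so that the series
for the remaining ones has sum less than $2^{-k}$. Let $F$ be the union of the
remaining balls over all $k$. Then $F$ is $p_\LL$-bounded and each
$E_k\setminus F$ is bounded.
\end{remark}

\section{The cone criterion}\label{sec:cone}

Let $K$ be a $\Gamma$-cone, with balls $\Omega(z_j,R_j)$. There is
$\delta\in(0,1/c)$ such that
\[
 B_j:=\Omega\big(z_j,\delta\gamma_0(z_j)\big)\subseteq K
 \qquad\text{for all large }j.
\]
By \eqref{eq:near}, $\gamma_0\ge\gamma_0(z_j)/c$ on $B_j$. Thus $B_j$
eventually misses any given bounded set.

\begin{proof}[Proof (of Theorem \ref{thm:cone})]
Suppose that $K$ is thin, and take $w$ from Lemma \ref{lem:w}. Fix $x\in\RN$.
For large $j$ we have $w>1$ on $B_j$ and, by \eqref{eq:tri},
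$\gamma(z_j,x)\le c\,\gamma_0(z_j)$. The function
$v:=\frac12\delta\gamma_0(z_j)\Gamma_{z_j}$ satisfies
$\{v\ge1\}\subseteq B_j$, so Lemma \ref{lem:comp} yields
\[
 w(x)\ge\min\{1,v(x)\}\ge\delta/(2c).
\]
As $x$ is arbitrary, this contradicts $\inf w=0$.
\end{proof}

For completeness, we also recover the implication from (iii) to (ii) proved in
\cite[Theorem 1.8]{BL}, by the same kind of volume count. Here $|\cdot|$ is
Lebesgue measure.

\begin{proposition}
Suppose in addition that \emph{(D)} holds: for some constants
$2<\alpha'<\alpha''$,
\[
 \alpha'|\Omega(x,r)|\le|\Omega(x,2r)|\le\alpha''|\Omega(x,r)|
 \qquad\text{for all }x\in\RN,\ r>0.
\]
Then every $\Gamma$-cone $K$ is $p_\LL$-unbounded for $p=\log_2\alpha'>1$.
\end{proposition}

\begin{proof}
Iterating the first inequality gives
$|\Omega(x,tr)|\le\alpha't^p|\Omega(x,r)|$ for $0<t\le1$. Suppose that the
balls $D_n:=\Omega(x_n,t_n\gamma_0(x_n))$ cover $K$, with $\sum t_n^p<\infty$.
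Take any $k$ such that $t_n<1/c$ for $n>k$, and then $j$ so large that
$B_j\subseteq K$ misses $D_1,\dots,D_k$. If $D_n$ meets $B_j$, then
$\gamma_0(x_n)\le c^2\gamma_0(z_j)$ by \eqref{eq:near}, and hence
$\Omega(x_n,\gamma_0(x_n))\subseteq\Omega(z_j,2c^4\gamma_0(z_j))$ by
\eqref{eq:tri}. By (D), $|D_n|\le C\,t_n^p|B_j|$, where $C$ depends only on
$c,\delta,\alpha',\alpha''$. These $D_n$ cover $B_j$, so
$1\le C\sum_{n>k}t_n^p$. This is false for large $k$.
\end{proof}

\section{Homogeneous H\"ormander operators}\label{sec:hom}

Let $N\ge3$ and
$\delta_\lambda(x):=(\lambda^{\sigma_1}x_1,\dots,\lambda^{\sigma_N}x_N)$, with
integers $1=\sigma_1\le\dots\le\sigma_N$, and let $Q:=\sum_i\sigma_i$. Let
$\LL=\sum_jX_j^2$, where the $X_j$ are finitely many linearly independent
smooth vector fields, $\delta_\lambda$-homogeneous of degree $1$ and satisfying
H\"ormander's rank condition. By homogeneity the $X_j$ are divergence-free, so
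$\LL$ has the form considered above, with $V\equiv1$.

We quote the following from \cite[Theorem 1.1]{BB} and, for the pole of
$\Gamma_x$, from \cite{BBB}: \emph{$\LL$ satisfies \emph{(FS)}, and
$\Gamma(\delta_\lambda x,\delta_\lambda y)=\lambda^{2-Q}\Gamma(x,y)$.}
Assumption (G) is verified in \cite[Section 5]{BL} through global estimates for
$\Gamma$ and for the volume of the control balls. The explicit criterion
\cite[Theorem 1.13]{BL} can be proved without that verification.

\begin{theorem}
Let $\Omega$ be open. Suppose that $F:=\RN\setminus\Omega$ contains a set $C$
with non-empty interior such that $\delta_\lambda(C)\subseteq C$ for all large
$\lambda$. Then $\Omega$ is an MP set for $\LL$. In particular, this holds if
$\Omega$ lies in a half-space.
\end{theorem}

\begin{proof}
Otherwise $F$ is thin by Theorem \ref{thm:MP}, and Lemma \ref{lem:w} provides
$w\in\WW$. Choose an interior point $z\ne0$ of $C$, and $R>0$ so small that the
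compact set $K:=\{R\,\Gamma_z\ge1\}$ lies in $C\setminus\{0\}$. For large
$\lambda$ we have $w>1$ on $\delta_\lambda(K)$. This is the set where
\[
 v(x):=R\lambda^{Q-2}\Gamma(\delta_\lambda z,x)
 =R\,\Gamma(z,\delta_{1/\lambda}x)
\]
is at least $1$. Applying Lemma \ref{lem:comp} and letting $\lambda\to\infty$,
we get $w(x)\ge\min\{1,R\,\Gamma(z,0)\}$ for every $x$. This contradicts
$\inf w=0$.

Finally, if $F$ contains a half-space $\{\langle x,\nu\rangle>b\}$, we take as
$C$, following \cite{BL}, the part of it where $x_i\nu_i\ge0$ for all $i$.
\end{proof}

\appendix
\section{Appendix: the gluing lemma}

We first derive the Maximum Principle on bounded sets from \eqref{eq:def} and
\eqref{eq:FS}.

\begin{lemma}\label{lem:bdd}
Let $D$ be bounded and open, and let $u$ be $\LL$-subharmonic or $\LL$-harmonic
in $D$. If $\limsup_{x\to\xi}u(x)\le0$ for all $\xi\in\de D$, then $u\le0$ in
$D$.
\end{lemma}

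\begin{proof}
Let $\e>0$. The set $\{u\ge\e\}$ is a compact subset of $D$. If $u$ is
$\LL$-subharmonic, apply \eqref{eq:def} with $h\equiv\e$ on an open
neighbourhood $U$ of this set with $\overline U\subseteq D$. If $u$ is
$\LL$-harmonic, take a smooth convex $\Phi$ which vanishes on $(-\infty,\e]$
and is positive elsewhere. Then $\varphi:=\Phi(u)\in C_0^\infty(D)$ and
$\LL\varphi=\Phi''(u)\langle A\nabla u,\nabla u\rangle\ge0$, so $\varphi\le0$
by \eqref{eq:FS}. In both cases $u\le\e$.
\end{proof}

\begin{proof}[Proof (of Lemma \ref{lem:glue})]
The function $\tilde u$ is bounded, and it is u.s.c.\ by \eqref{eq:bc}. Let $U$
be bounded and open, and let $h\in C(\overline U)$ be $\LL$-harmonic in $U$,
with $\tilde u\le h$ on $\de U$. Lemma \ref{lem:bdd}, applied to $-h$, gives
$h\ge0$ on $\overline U$. So the u.s.c.\ function $\tilde u-h$ is non-positive
on $\de U\cup(\overline U\setminus\Omega)$, which contains the boundary of
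$D:=U\cap\Omega$. Since $u-h\le\tilde u-h$ in $D$, Lemma \ref{lem:bdd} gives
$u\le h$ in $D$. Hence $\tilde u\le h$ in $U$.
\end{proof}

\end{document}
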